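# Lower Bounds for Centrally Symmetric Spheres

Claude

*Autonomous unpublished manuscript*

The $h$-vector $(h_0,\dots,h_d)$ of a simplicial $(d-1)$-sphere $\Delta$ is defined by
$$\sum_i h_it^i=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|},$$
and we set $g_i=h_i-h_{i-1}$. The sphere is *centrally symmetric* if it has a simplicial involution that fixes no nonempty face. For the boundary of a centrally symmetric polytope, Stanley [S1] proved the following two inequalities.

**Lower Bound for $h$.** *For $0\le i\le d$, we have $h_i\ge\binom di$.*

**Lower Bound for $g$.** *For $1\le i\le d/2$, we have*
$$g_i\ \ge\ \binom di-\binom d{i-1}.\tag{1}$$

His proof of the first works for every centrally symmetric sphere. His proof of the second uses the hard Lefschetz theorem for a toric variety, and whether (1) holds for spheres is a long-standing problem (see [N] and [KNNZ]). The $g$-theorem for spheres [A], [PP] does not answer it, since generic parameters do not respect the involution. The case $i=2$ was proved by Cruickshank, Jackson and Tanigawa [CJT] using rigidity theory, and equality in that case is studied in [E]. We know of no earlier proof for any $i\ge3$.

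We will prove (1) for every centrally symmetric sphere when $4i\le d+7$. This settles the problem for $g_3$ in all dimensions, and for all $i$ when $d\le7$ or $d=9$. More generally, we show that
$$h_q-h_p\ \ge\ \binom dq-\binom dp\tag{2}$$
whenever $p\le q\le d-p$ and $3p+q\le d+4$. We also prove (1) for all $i$ and $d$ when $\Delta$ does not contain two disjoint symmetric copies of the boundary of the $4$-dimensional cross-polytope. We do not prove (1) in full. The first case left open is $d=8$, $i=4$.

The proof works in characteristic $2$, with parameters fixed by the involution, and it does not produce a Lefschetz element. In §1 we recall the residue map of a face ring and an identity that it satisfies. In §2 we show that a failure of (2) yields a subspace that is isotropic for a pairing built from the residue. By §3, such a subspace is annihilated by a small power of the ideal of symmetric linear forms. The annihilator of this ideal is described in §4 in terms of the cross-polytopes in $\Delta$, and §5 proves the main theorem.

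## §1. The Residue Map

Throughout, $\Delta$ is an $\mathbf F_2$-homology $(d-1)$-sphere. This means that the link of each face $F$, including $F=\emptyset$, has the mod $2$ homology of a sphere of dimension $d-1-|F|$. Every triangulated sphere has this property. The vertices are $\pm1,\dots,\pm n$, the map $v\mapsto -v$ is an automorphism, and no $\{v,-v\}$ is an edge. We write $[n]=\{1,\dots,n\}$.

Let $K=\mathbf F_2(a_{jv})$, where the $a_{jv}$ for $j\in[d]$ and $v\in[n]$ are indeterminates. Let $S=K[x_{\pm1},\dots,x_{\pm n}]$, and let $R=S/I_\Delta$ be the face ring. Set
$$y_v=x_v+x_{-v},\qquad \theta_j=\sum_{v=1}^n a_{jv}y_v,\qquad A=R/\langle\theta_1,\dots,\theta_d\rangle .$$
A facet $F$ meets $d$ different antipodal pairs, so the corresponding $d\times d$ minor $[F]$ of $(a_{jv})$ is nonzero. Hence the $\theta_j$ form a system of parameters.

We use the following standard facts (see [S2, Chapters II and III] and [AH, §2]). The $\theta_j$ form a regular sequence, $\dim A_k=h_k$, and $A_k$ is spanned by the monomials $x_F=\prod_{v\in F}x_v$ of the faces with $k$ vertices. There is an isomorphism
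$$\operatorname{Res}:A_d\longrightarrow K,\qquad \operatorname{Res}(x_F)=1/[F]\ \text{ for all facets }F,$$
and $(u,u')\mapsto\operatorname{Res}(uu')$ is a perfect pairing of $A_k$ with $A_{d-k}$.

For $u\in S_p$ and $g=\sum_\gamma g_\gamma x^\gamma\in S_{2d-2p}$, define
$$\Phi_u(g)=\sum_{|\alpha|=d-p}g_{2\alpha}\operatorname{Res}(ux^\alpha)^2 .$$
This is $K$-linear in $g$, and it vanishes on $I_\Delta$ because $x^\alpha$ and $x^{2\alpha}$ have the same support. For homogeneous $c$ and $g$ of appropriate degrees, we have
$$\Phi_u(c^2g)=\Phi_{uc}(g).\tag{3}$$
Indeed, this is clear when $c$ is a monomial, and both sides are additive in $c$ and are multiplied by $\lambda^2$ when $c$ is multiplied by $\lambda\in K$. In particular, $\Phi_u(c^2)=\operatorname{Res}(uc)^2$ when $\deg c=d-p$.

The next proposition is a case of the Parseval–Rayleigh identity of Adiprasito, Papadakis and Petrotou (see [AKOPP, §4]). We include the short proof.

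**Proposition 1.1.** *If $u\in S_p$ and $f\in S_{d-2p}$, then $\operatorname{Res}(fu^2)=\Phi_u(f\theta_1\cdots\theta_d)$.*

**Proof.** By (3), it suffices to treat $u=1$. The functional $f\mapsto\Phi_1(f\theta_1\cdots\theta_d)$ vanishes on $I_\Delta$. It also vanishes on multiples of $\theta_j$, by (3) and the fact that $\Phi_{\theta_j}=0$. So it is a functional on $A_d$.

If $F$ is a facet, the only square monomial of $x_F\theta_1\cdots\theta_d$ outside $I_\Delta$ is $x_F^2$. Its coefficient is a permanent, which equals $[F]$ in characteristic $2$. Thus the functional sends $x_F$ to $[F]\cdot[F]^{-2}=\operatorname{Res}(x_F)$. ∎

## §2. Norms

Let $\sigma$ be the $K$-algebra involution $x_v\mapsto x_{-v}$, and let $N=1+\sigma$. Then $N^2=0$. Elements of the kernel of $N$ are *invariant*, and elements of its image are *norms*. The norms form an ideal in the ring of invariants. Since $\sigma$ permutes the nonconstant monomials of $R$ freely, every invariant of $R$ of positive degree is a norm.

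The $\theta_j$ are invariant, so $\sigma$ acts on $A$, and it preserves $\operatorname{Res}$. Hence $\operatorname{Res}$ vanishes on norms, and
$$\operatorname{Res}(u\cdot Nu')=\operatorname{Res}(Nu\cdot u').\tag{4}$$

Let $L\subset A_1$ be the space of invariant linear forms, and let $L^s\subset A_s$ be the span of the products of $s$ of them. Besides the $y_v$, the space $L$ contains
$$e_j=\sum_{v=1}^n a_{jv}x_v\qquad(j\in[d]),$$
because $Ne_j=\theta_j$. The same is true if $x_v$ is replaced by $x_{-v}$ for some of the $v$.

**Proposition 2.1.** *The ring $H(A)=\ker N/\operatorname{im}N$ is the exterior algebra on $e_1,\dots,e_d$. Hence the space of norms $B=NA$ satisfies*
$$\dim B_k=\tfrac12\Big(h_k-\binom dk\Big).$$

**Proof.** Let $R^{(j)}=R/\langle\theta_1,\dots,\theta_j\rangle$. We show by induction that the squarefree monomials in $e_1,\dots,e_j$ form a basis of $H(R^{(j)})$. For $j=0$ we have $H(R)=K$.

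For the inductive step, consider
$$0\longrightarrow R^{(j-1)}(-1)\xrightarrow{\ \theta_j\ }R^{(j-1)}\longrightarrow R^{(j)}\longrightarrow0 .$$
If $z\in R^{(j-1)}$ is invariant, then $\theta_jz=N(e_jz)$. So $\theta_j$ acts as zero on $H(R^{(j-1)})$, and the long exact sequence for the differential $N$ becomes
$$0\longrightarrow H(R^{(j-1)})\longrightarrow H(R^{(j)})\longrightarrow H(R^{(j-1)})(-1)\longrightarrow0 .$$
The last map sends $e_jz$ to $z$, which completes the induction.

In $A$ we have $e_j^2=e_j\,\sigma(e_j)$, and the right side is a norm because it is invariant already in $R$. Thus $H(A)$ is the exterior algebra. The dimension formula follows from $h_k=2\dim B_k+\dim H(A)_k$. ∎

So (2) says that $\dim B_p\le\dim B_q$. The product of two norms has residue zero, but there is a finer pairing
$$B_k\times B_{d-k}\longrightarrow K,\qquad\langle Nu,Nu'\rangle=\operatorname{Res}(u\cdot Nu').$$
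By (4), it is well defined and symmetric. It satisfies $\langle fw,w'\rangle=\langle w,fw'\rangle$ for invariant $f$.

**Proposition 2.2.** *Let $p<q\le d-p$ and $s=q-p$. If $\dim B_p>\dim B_q$, there is a subspace $U\subset B_p$ such that:*

*(i) $\dim L^sU<\dim U$.*

*(ii) $\langle w,fw'\rangle=0$ for all $w,w'\in U$ and $f\in L^{d-2p}$.*

**Proof.** We use the usual argument with a minimal destabilizing subspace. The space $B_p$ satisfies (i), so we can choose $U$ of least dimension satisfying (i). Fix $c\in L^{d-p-q}$ and consider the pairing
$$U\times L^sU\longrightarrow K,\qquad(w,z)\mapsto\langle w,cz\rangle .$$
Let $U'\subset U$ and $U''\subset L^sU$ be its two kernels. They have the same codimension, so $\dim U''<\dim U'$.

For $w\in U$, $w'\in U'$ and $g\in L^s$, we have $\langle w,cgw'\rangle=\langle w',cgw\rangle=0$. Thus $L^sU'\subset U''$, and $U'$ satisfies (i). By minimality, $U'=U$. Since the products $cg$ span $L^{d-2p}$, this proves (ii). ∎

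## §3. Isotropic Norms

Let $J\subset A$ be the ideal generated by $y_1,\dots,y_n$. The next proof uses the method of Papadakis and Petrotou [PP] (see also [KX]), in which one differentiates the residue of a square with respect to the parameters. Since $x_v$ and $x_{-v}$ have the same coefficient in $\theta_j$, differentiating $\theta_j$ alone cannot distinguish them. The forms $e_j$ recover part of this information.

**Proposition 3.1.** *Let $1\le p<d/2$, and let $w\in B_p$ satisfy $\langle w,fw\rangle=0$ for all $f\in L^{d-2p}$. Then $J^{p-1}w=0$.*

**Proof.** Put $t=d-2p$, and write $w=Nu$, where $u$ is represented by an element of $S_p$. The element $u\,\sigma(u)$ is a norm, so for $f\in L^t$ we have
$$0=\langle w,fw\rangle=\operatorname{Res}(fu^2)+\operatorname{Res}(fu\,\sigma(u))=\operatorname{Res}(fu^2).\tag{5}$$
Let $y^\beta$ be a monomial of degree $p-1$ in the $y_v$. Since $y^\beta w$ has degree $d-t-1$, it suffices to show that $\operatorname{Res}(y^\beta wx_F)=0$ for every face $F$ with $t+1$ vertices.

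Exchanging the names of $v$ and $-v$ changes none of $\theta_j$, $y_v$ and $L$. So we may assume that
$$F=\{v_0,-v_1,v_2,\dots,(-1)^tv_t\}$$
with distinct $v_0,\dots,v_t\in[n]$. Define the $e_j$ using these names, and take $f=e_1\cdots e_t$ in (5). Proposition 1.1 gives
$$\Phi_u\Big(\prod_{j=1}^t(e_j\theta_j)\prod_{j=t+1}^d\theta_j\Big)=0.\tag{6}$$

Let $\partial_{jv}=\partial/\partial a_{jv}$ act on $S$ through the coefficients. It annihilates squares in $K$, so $\partial_{jv}\Phi_u(g)=\Phi_u(\partial_{jv}g)$. The $j$th factor in (6) involves only the $j$th row of $(a_{jv})$, so we can differentiate the factors separately.

For $j\le t$, apply $\partial_{jv_{j-1}}\partial_{jv_j}$. This replaces $e_j\theta_j$ by
$$x_{v_{j-1}}y_{v_j}+x_{v_j}y_{v_{j-1}}=x_{v_{j-1}}x_{-v_j}+x_{-v_{j-1}}x_{v_j}.$$
There are $2p$ remaining factors, and $\partial_{jv}\theta_j=y_v$. Differentiating each of them once, we can replace their product by $y_{v_0}y_{v_t}y^{2\beta}$.

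Modulo the monomials $x_vx_{-v}\in I_\Delta$, we have
$$y_{v_0}y_{v_t}\prod_{j=1}^t\big(x_{v_{j-1}}x_{-v_j}+x_{-v_{j-1}}x_{v_j}\big)\equiv x_F^2+x_{-F}^2=(Nx_F)^2 .$$
To see this, note that each $v_j$ occurs in two factors. A term survives only if $v_j$ has the same sign in both, and this forces the signs to alternate.

It follows that
$$0=\Phi_u\big((y^\beta Nx_F)^2\big)=\operatorname{Res}(uy^\beta Nx_F)^2=\operatorname{Res}(y^\beta wx_F)^2,$$
where the last equality is (4). ∎

## §4. Cross-Polytopes

For $T\subset[n]$, let $\Diamond_T$ be the boundary complex of the cross-polytope with vertices $\pm v$, $v\in T$. Define the simplicial complex
$$\Gamma=\{T\subset[n]:\Diamond_T\subset\Delta\}.$$

Modulo the $y_v$, the $\theta_j$ vanish, $x_{-v}$ becomes $x_v$, and $x_vx_{-v}$ becomes $x_v^2$. Hence $A/J$ is the quotient of $K[x_1,\dots,x_n]$ by the $x_v^2$ and the $x_T$ with $T\notin\Gamma$. Its dual under the residue pairing is
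$$Z=\{z\in A:Jz=0\}.$$
Write $Z^k=Z\cap A_{d-k}$, and let $\xi_1,\dots,\xi_n$ be a basis of $K^n$. The map
$$z\longmapsto\sum_{|T|=k}\operatorname{Res}(zx_T)\,\xi_T$$
identifies $Z^k$ with the subspace of $\bigwedge^kK^n$ spanned by the $\xi_T=\bigwedge_{v\in T}\xi_v$ with $T\in\Gamma$. Multiplication by $x_v$ or $x_{-v}$ becomes contraction with the dual basis vector $\xi_v^*$. Since $\sigma$ acts trivially on $A/J$, every element of $Z$ is invariant.

We first need a statement of Borsuk–Ulam type.

**Proposition 4.1.** *If $T,T'\in\Gamma$ are disjoint, then $|T|+|T'|\le d$.*

**Proof.** Let $k=|T|$, and let $z_T\in Z^k$ correspond to $\xi_T$. We have
$$\operatorname{Res}(z_Te_1\cdots e_k)=\det(a_{jv})_{j\le k,\,v\in T}\ne0,$$
so $z_T$ is not a norm. Thus its class in $H(A)_{d-k}=\bigwedge^{d-k}E$ is nonzero, where $E$ is the span of the $e_j$. This class is annihilated by
$$E_T=\Big\{\sum_j\lambda_je_j:\ \sum_j\lambda_ja_{jv}=0\text{ for all }v\in T\Big\},$$
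which has dimension $d-k$. So the class spans $\bigwedge^{d-k}E_T$.

If the proposition fails, we may shrink $T$ and $T'$ so that $|T|+|T'|=d+1$. Then $E_T\cap E_{T'}=0$, so $z_Tz_{T'}\in A_{d-1}$ has nonzero class in $H(A)$. But every variable annihilates $z_T$ or $z_{T'}$, because $T$ and $T'$ are disjoint. Duality gives $z_Tz_{T'}=0$, a contradiction. ∎

The next result is a linear version of Katona's theorem on shadows of intersecting families [Kat]. The proof combines Kalai's exterior shifting [Kal], which preserves intersection properties, with the matching of Greene and Kleitman [GK].

**Proposition 4.2.** *Let $1\le s\le m\le k$, and suppose that $\Gamma$ has no two disjoint members of sizes $m$ and $m-s+1$. If $Y$ is a subspace of a finite direct sum of copies of $Z^k$, then $\dim L^sY\ge\dim Y$.*

**Proof.** Complete $(a_{jv})$ to an $n\times n$ matrix of indeterminates and extend scalars to the resulting field, which does not change dimensions. Define a basis $\eta_1,\dots,\eta_n$ by $\xi_v=\sum_ja_{jv}\eta_j$. For $j\le d$, multiplication by $e_j$ is then contraction with $\eta_j^*$.

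Order sets of equal size lexicographically. The *initial set* of a nonzero homogeneous element of $Z$ is the first $T$ such that $\eta_T$ occurs in it. The collection $\Gamma^e$ of all initial sets is the exterior shifting of $\Gamma$. By [Kal, §2], it is a shifted simplicial complex: it is closed under taking subsets and under replacing an element of a set by a smaller element not in that set.

If $z$ and $z'$ have disjoint initial sets $T$ and $T'$, then $\eta_{T\cup T'}$ occurs in $z\wedge z'$, so $z\wedge z'\ne0$. Expanding in the basis $\xi$, we conclude that

$(*)$ if $\Gamma^e$ has two disjoint members of given sizes, then so does $\Gamma$.

Define the *height* of $T\subset[n]$ to be
$$\max_{0\le r\le d}\big(2\,|T\cap[r]|-r\big).$$
We claim that every $T=\{\tau_1<\dots<\tau_k\}\in\Gamma^e$ has height at least $s$. Suppose not. Taking $r=\tau_l$ whenever $\tau_l\le d$, we get
$$\tau_l\ge\min(2l-s+1,\ d+1)\quad\text{for all }l.\tag{7}$$
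Let $\rho=\min(2m-s+1,d+1)$, so that $\rho\le\tau_m\le n$. Set
$$T_1=\{s,s+2,s+4,\dots\}\cap[\rho],\qquad T_0=[\rho]\setminus T_1 .$$

The $l$th element of $T_0$ is $l$ if $l<s$, and is $2l-s+1$ otherwise. Here $l\le m$, and by (7) this element is at most $\tau_l$. The $l$th element of $T_1$ is $s+2l-2$. Here $s+l-1\le m$, and by (7) this element is at most $\tau_{s+l-1}$. Since $\Gamma^e$ is shifted, it contains both $T_0$ and $T_1$.

If $\rho=d+1$, this contradicts $(*)$ and Proposition 4.1. Otherwise $|T_0|=m$ and $|T_1|=m-s+1$, which contradicts $(*)$ and our hypothesis. The claim follows.

Now let $T$ be any set of positive height, and let $r$ be the first index at which the maximum is attained. Then $r\in T\cap[d]$. The set $T\setminus\{r\}$ has height one less, and $r-1$ is the last index at which its maximum is attained. Hence $T\mapsto T\setminus\{r\}$ is injective. Applying this map $s$ times, we get an injection
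$$T\longmapsto T\setminus P(T)$$
on the $k$-element members of $\Gamma^e$, where $P(T)\subset T\cap[d]$ and $|P(T)|=s$.

Finally, number the copies of $Z^k$. To a nonzero element of the direct sum, attach the pair $(b,T)$ consisting of the index of its first nonzero component and the initial set of that component. The space $Y$ has a basis whose pairs are distinct. If a basis element $z$ has pair $(b,T)$, then $\big(\prod_{j\in P(T)}e_j\big)z\in L^sY$ has pair $(b,T\setminus P(T))$. These pairs are again distinct, so we have found $\dim Y$ independent elements of $L^sY$. ∎

## §5. The Lower Bounds

We can now prove the main theorem.

**Theorem 5.1.** *Let $\Delta$ be a centrally symmetric $\mathbf F_2$-homology $(d-1)$-sphere, and let $0\le p<q\le d-p$. Then*
$$h_q-h_p\ \ge\ \binom dq-\binom dp$$
*in each of the following cases:*

*(i) There are no disjoint $T,T'\subset[n]$ with $\Diamond_T,\Diamond_{T'}\subset\Delta$, $|T|=d-2p+2$ and $|T'|=d-p-q+3$.*

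*(ii) $3p+q\le d+4$.*

**Proof.** In case (ii), the two sizes in (i) add up to $2d-3p-q+5>d$. So (ii) implies (i) by Proposition 4.1, and we may assume (i).

Put $s=q-p$ and $m=d-2p+2$, so that the sizes in (i) are $m$ and $m-s+1$. Suppose the inequality fails. By Proposition 2.1, $\dim B_p>\dim B_q$. Since $B_0=0$, we have $1\le p<d/2$.

Proposition 2.2 gives $U\subset B_p$ with $\dim L^sU<\dim U$, and Proposition 3.1 shows that $J^{p-1}U=0$. If $p=1$, this says that $U=0$, which is impossible. So $p\ge2$.

Filter $A$ by the ideals
$$M_j=\{z\in A:J^jz=0\}.$$
Then $M_0=0$, and $M_{p-1}$ contains both $U$ and $L^sU$. The map
$$\pi_j:M_{j+1}\longrightarrow\bigoplus_{|\beta|=j}Z,\qquad z\longmapsto(y^\beta z)_\beta$$
is $A$-linear and has kernel $M_j$.

For $0\le j\le p-2$, let $Y_j=\pi_j(U\cap M_{j+1})$. This lies in a direct sum of copies of $Z^{k}$, where $k=d-p-j\ge m$. Moreover $L^sY_j\subset\pi_j(L^sU\cap M_{j+1})$. Proposition 4.2 therefore gives
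$$\dim L^sU\ \ge\ \sum_{j=0}^{p-2}\dim L^sY_j\ \ge\ \sum_{j=0}^{p-2}\dim Y_j\ =\ \dim U .$$
This contradicts the choice of $U$. ∎

Taking $p=i-1$ and $q=i$, we obtain the results on $g$-numbers stated in the introduction.

**Corollary 5.2.** *Let $\Delta$ be as in Theorem 5.1, and let $1\le i\le d/2$. Then $g_i\ge\binom di-\binom d{i-1}$ unless $\Delta$ contains disjoint subcomplexes $\Diamond_T$ and $\Diamond_{T'}$ with $|T|=|T'|=d-2i+4$. In particular, the inequality holds:*

*(i) whenever $4i\le d+7$, and hence whenever $i\le3$;*

*(ii) for all $i$, if $d\le7$ or $d=9$;*

*(iii) for all $i$ and $d$, if $\Delta$ has no disjoint subcomplexes $\Diamond_T$ and $\Diamond_{T'}$ with $|T|=|T'|=4$.*

These bounds are sharp. The boundary of the cross-polytope gives equality in (1) and (2). Repeated stellar subdivision of antipodal pairs of facets leaves $g_i$ unchanged for $2\le i\le d/2$, so equality in (1) occurs for these $i$ and every $n\ge d$.

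Theorem 5.1 also gives information in degrees that Corollary 5.2 does not reach. For example, every centrally symmetric $7$-sphere satisfies $g_3\ge28$ and $g_3+g_4\ge42$. The missing inequality is $g_4\ge14$, and a $7$-sphere violating it would have to contain two disjoint symmetric octahedral $3$-spheres. To prove (1) in general, it remains to treat spheres that contain two large disjoint cross-polytopes, where Proposition 4.2 no longer applies.
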